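\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\DeclareMathOperator{\dist}{dist}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\title{\bf Asymptotic Dimension and Polynomially Growing Excluded Induced Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham (2025) proved that a hereditary class of bounded-degree graphs has asymptotic dimension at most $2$ if it excludes a fixed graph as a fat minor, or equivalently, as an induced minor. We show that the excluded graph may grow polynomially with the scale. There is an absolute constant $\epsilon>0$ such that a bounded-degree class has asymptotic dimension at most $2$ whenever each ball of radius $r$ excludes some graph on $O(r^{\epsilon})$ vertices as an induced minor. If these graphs are planar, the bound is $1$. The bounds on the dimension are best possible, and so is the polynomial growth rate, apart from the value of $\epsilon$.

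The proof combines a polynomial bound on Baker-treewidth, a quadratic control function for graphs of given treewidth, and a downward induction over scales.
\end{abstract}

\section{Introduction}

A graph $H$ is an \emph{induced minor} of a graph $G$ if it arises from $G$ by deleting vertices and contracting edges.\footnote{Undefined terms are explained in Section~\ref{SecPrelim}.} Excluding a minor, an induced minor or a fat minor restricts the large-scale geometry of a graph. A standard measure of this restriction is the asymptotic dimension of Gromov~\cite{Gromov}.

Bonamy et al.~\cite{BBEGLPS} proved that proper minor-closed classes have asymptotic dimension at most $2$, and asked whether an absolute bound also holds for fat minors. Hickingbotham~\cite{Hick} gave the following answer.

\begin{thm}[\cite{Hick}]\label{Source}
A hereditary class of bounded-degree graphs that excludes a graph $H$ as a $d$-fat minor, for some $d$, has asymptotic dimension at most $2$, and at most $1$ if $H$ is planar.
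\end{thm}

Later work has removed the assumptions on the class. Hickingbotham, Illingworth, Micek and Walczak~\cite{HIMW} bounded the Assouad--Nagata dimension, and hence the asymptotic dimension, of graphs excluding a planar fat minor $H$ in terms of $H$. Walczak~\cite{Walczak} presented a proof of such a bound for every $H$, and announced a follow-up paper with the absolute bound $2$.

All of these results require one graph $H$ to be excluded everywhere. In this paper we weaken that remaining assumption. Our classes may contain every graph as an induced minor, provided that an $n$-vertex graph needs a ball of radius polynomial in $n$.

\subsection{Asymptotic Dimension}

An \emph{$r$-ball} of $G$ is the subgraph induced by the vertices at distance at most $r$ from some vertex. Our main result is the following.

\begin{thm}\label{Main}
Let $\epsilon:=10^{-15}$, let $C,\Delta\in\NN$, and let $\GG$ be a class of finite or infinite graphs with maximum degree at most $\Delta$. Suppose that, for every $r\in\NN$, each $r$-ball of each graph in $\GG$ excludes some graph with at most $Cr^{\epsilon}$ vertices as an induced minor. Then:
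\begin{enumerate}
\item $\GG$ has asymptotic dimension at most $2$; and
\item if the excluded graphs can all be chosen planar, then $\GG$ has asymptotic dimension at most $1$.
\end{enumerate}
In both cases there is a polynomial control function.
\end{thm}

For example, part 1 applies to bounded-degree graphs whose $r$-balls have Euler genus $O(r^{2\epsilon})$, whatever the genus of the whole graph. The next consequence contains Theorem~\ref{Source} as the case where $H_r$ and $d_r$ are constant.

\begin{cor}\label{Fat}
Let $\GG$ be a class of bounded-degree graphs. Suppose that for every $r\in\NN$ there are a graph $H_r$ and $d_r\in\NN$, with $|V(H_r)|,d_r=O(r^{\epsilon/3})$, such that no induced subgraph of an $r$-ball of a graph in $\GG$ has $H_r$ as a $d_r$-fat minor. Then $\GG$ has asymptotic dimension at most $2$, and at most $1$ if every $H_r$ is planar.
\end{cor}

Theorem~\ref{Source} says that dimension $3$ forces every graph to appear somewhere as an induced minor. Theorem~\ref{Main} says how soon this must happen.

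\begin{cor}\label{Gap}
Let $\GG$ be a hereditary class of bounded-degree graphs with asymptotic dimension at least $3$. For infinitely many $n$, some graph in $\GG$ of radius at most $n^{1/\epsilon}$ contains every $n$-vertex graph as an induced minor.
\end{cor}

We have not optimised $\epsilon$, but it cannot be arbitrarily large. The grid $\ZZ^3$ has asymptotic dimension $3$, and its $r$-balls have $O(r^3)$ edges, so they exclude a complete graph on $O(r^{3/2})$ vertices. The grid $\ZZ^2$ has asymptotic dimension $2$, and its $r$-balls exclude a path on $O(r^2)$ vertices. It also does not suffice to impose the hypothesis at one large radius. Cubic expanders of large girth are locally trees, yet they have infinite asymptotic dimension.

Theorem~\ref{Main} may be compared with the theorem of Papasoglu~\cite{Papasoglu} that volume growth $o(r^{n+1})$ forces asymptotic dimension at most $n$. Our hypothesis allows exponential volume growth. Classes whose balls exclude minors depending on the radius were introduced, for algorithmic purposes, by Dawar, Grohe and Kreutzer~\cite{DGK}.

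\subsection{Baker-Treewidth and Treewidth}

Theorem~\ref{Main} depends on two polynomial estimates. Hickingbotham~\cite{Hick} derived Theorem~\ref{Source} by showing that bounded-degree $H$-induced-minor-free graphs have \emph{bounded Baker-treewidth}. That is, they have a layering in which $\ell$ consecutive layers induce a graph of treewidth at most $f(\ell)$. His function $f$ is at least exponential in both $\ell$ and $|V(H)|$. We make it polynomial in both.

\begin{thm}\label{Baker}
For each $\Delta$ there is a constant $c$ with the following property. Let $G$ be a finite connected graph with maximum degree at most $\Delta$ that excludes an $n$-vertex graph as an induced minor. Then any $\ell$ consecutive layers of a \textsc{bfs}-layering of $G$ induce a graph of treewidth less than $cn^{50}\ell^{20}$.
\end{thm}

Graphs of bounded treewidth have asymptotic dimension at most $1$~\cite{BBEGLPS}, with a control function linear in the scale~\cite{Distel,Liu}. We need this function to be polynomial in the treewidth as well. We are not aware of a published bound of this kind, and give a short proof of a quadratic one (Lemma~\ref{ThreeCuts}). It yields the following result, which has no degree assumption.

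\begin{thm}\label{LocalTW}
A class of finite or infinite graphs whose $r$-balls have treewidth $O(r^{1/36})$ has asymptotic dimension at most $1$, with a polynomial control function.
\end{thm}

\subsection{Clustered Colouring}

In a bounded-degree graph, a set of bounded weak diameter has bounded size. So Theorem~\ref{Main} extends the $3$-colouring theorem of \cite{Hick} as follows.

\begin{cor}
For every class $\GG$ as in Theorem~\ref{Main} and every $s\in\NN$, the $s$-th powers of the graphs in $\GG$ are $3$-colourable with monochromatic components of bounded size.
\end{cor}

\section{Preliminaries}\label{SecPrelim}

\subsection{Notation}

Let $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Two vertex sets \emph{touch} if they intersect or are joined by an edge; otherwise they are \emph{anti-complete}. For $A\subseteq V(G)$, an \emph{$A$-path} is a path of length at least $1$ with both ends in $A$. A class is \emph{hereditary} if it is closed under induced subgraphs.

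A \emph{layering} of $G$ is a partition $(L_0,L_1,\dots)$ of $V(G)$ in which adjacent vertices lie in equal or consecutive layers. It is a \textsc{bfs}-\emph{layering} if $L_i$ consists of the vertices at distance $i$ from a fixed root.

\subsection{Induced Minors and Fat Minors}

An \emph{induced minor model} of $H$ in $G$ is a family of disjoint connected \emph{branch sets} $(W_v:v\in V(H))$ such that distinct $W_u,W_v$ touch exactly when $uv\in E(H)$.

A \emph{$d$-fat minor model} assigns a connected set to each vertex and each edge of $H$. The sets of an incident vertex and edge intersect, and any other two are at distance at least $d$. Let $H^{(j)}$ be obtained from $H$ by subdividing each edge $j$ times.

\begin{lem}[\cite{Hick}]\label{FatInduced}
A hereditary class that excludes $H$ as a $d$-fat minor excludes $H^{(3d)}$ as an induced minor.
\end{lem}

We use the quantitative form of Korhonen's grid theorem.

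\begin{thm}[\cite{Korhonen}]\label{Grid}
For each $\Delta$ there is a constant $c$ such that every finite graph with maximum degree at most $\Delta$ and treewidth at least $cK^{10}$ contains the $(K\times K)$-grid as an induced minor.
\end{thm}

\subsection{Covers}

For $X\subseteq V(G)$, an \emph{$s$-component} of $X$ is a component of the graph on $X$ in which two vertices are adjacent if their distance in $G$ is at most $s$. The \emph{weak diameter} of a set is its diameter in the metric of $G$. We call $X$ \emph{$(s,D)$-small} if each of its $s$-components has weak diameter at most $D$. An \emph{$(s,D)$-cover} of $G$ is a cover of $V(G)$ by $(s,D)$-small sets.

A class has \emph{asymptotic dimension at most $n$} if there is a \emph{control function} $f$ such that, for all $s\in\NN$, each graph in the class has an $(s,f(s))$-cover by $n+1$ sets.

The next lemma is standard; see \cite{BDLM}.

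\begin{lem}\label{Union}
If $X$ is $(s,D)$-small and $Y$ is $(D+2s,D')$-small, then $X\cup Y$ is $(s,D'+2D+2s)$-small.
\end{lem}

\begin{proof}
Let $Q$ be an $s$-component of $X\cup Y$; we may assume that it meets $Y$. Consider a sequence of vertices of $Q$ with steps of length at most $s$. Successive members of $Y$ in it are at distance at most $D+2s$. So $Q\cap Y$ has weak diameter at most $D'$. Every other vertex of $Q$ is within distance $D+s$ of $Q\cap Y$.
\end{proof}

\begin{lem}\label{Compact}
If every finite connected induced subgraph of $G$ has an $(s,D)$-cover by $n+1$ sets, then so does $G$.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. A finite set $X\subseteq V(G)$ lies in a finite connected induced subgraph that contains a shortest path between any two vertices of $X$. So $X$ is a union of $n+1$ sets that are $(s,D)$-small in $G$. A failure of smallness is witnessed by finitely many vertices, so the claim follows by compactness.
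\end{proof}

\section{Induced Minors and Baker-Treewidth}

This section proves Theorem~\ref{Baker}. The strategy is that of Hickingbotham~\cite{Hick}: find an induced grid in the given layers, and pair up paths from the grid towards the root to form jumps. We change three steps to keep the losses polynomial. The induced Menger theorem is applied only once. Paths to the root are allowed to merge, rather than being kept apart near the grid. Finally, the excluded graph is routed directly, with one jump for each edge.

\subsection{Anti-complete $A$-Paths}

\begin{thm}[\cite{GKL,HNST}]\label{Menger}
For each $\Delta$ there is $c\in\NN$ such that the following holds. For every finite graph $G$ with maximum degree at most $\Delta$, all $X,Y\subseteq V(G)$ and all $d\in\NN$, either there are $d$ pairwise anti-complete $X$--$Y$ paths, or fewer than $cd$ vertices meet all $X$--$Y$ paths.
\end{thm}

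\begin{lem}\label{APaths}
For each $\Delta$ there is an integer $c_1\geq2$ such that the following holds. If $G$ is a finite connected graph with maximum degree at most $\Delta$, and $A\subseteq V(G)$ has size at least $c_1d$, then $G$ contains $d$ pairwise anti-complete $A$-paths with no internal vertex in $A$.
\end{lem}

\begin{proof}
Take $c$ from Theorem~\ref{Menger}, and put $c_1:=2c(\Delta+1)$ and $k:=cd$. It is shown in \cite{Hick}, as a consequence of Gallai's theorem, that $G$ has $k$ disjoint $A$-paths whenever $|A|>(2k-2)(\Delta+1)$. Put one end of each such path in $X$ and the other in $Y$. Then $X$ and $Y$ are disjoint, and at least $cd$ vertices are needed to meet all $X$--$Y$ paths. So there are $d$ pairwise anti-complete $X$--$Y$ paths. Shorten each to a subpath between two successive vertices of $A$.
\end{proof}

\subsection{Routing in a Grid}

\begin{lem}\label{Wires}
Let $m,n\in\NN$ and $N:=3n(m+1)$. In the grid on $[N]^2$, let $z_j:=(3nj,3n)$ for $j\in[m]$. For every $\chi\colon[m]\to[n]$ there are pairwise anti-complete connected sets $Q_1,\dots,Q_n$ with $z_j\in Q_{\chi(j)}$ for all $j$.
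\end{lem}

\begin{proof}
Choose $g\colon\ZZ\to\{0,\dots,3n-3\}$ with $|g(x+1)-g(x)|\leq1$ for all $x$, and $g(3nj)=3n-3\chi(j)$ for $j\in[m]$. Let
\[
Q_i:=\{(x,g(x)+3i),\ (x,g(x+1)+3i): x\in[N]\}.
\]
Each $Q_i$ is a connected subset of $[N]^2$, and $z_j\in Q_{\chi(j)}$. Points of different sets differ in height by at least $2$ if they are in the same column, and by at least $1$ if they are in consecutive columns. So the sets are anti-complete.
\end{proof}

\subsection{Proof of Theorem~\ref{Baker}}

Let $H$ be the excluded graph, with $V(H)=[n]$, and let $U$ be the union of $\ell$ consecutive layers. Define
\begin{align*}
\lambda&:=(\ell+1)(\Delta+1), & a&:=c_1n^2, & m&:=(2\lambda+1)a,\\
N&:=3n(m+1), & L&:=a\lambda+1, & K&:=LN.
\end{align*}
Then $K=O_\Delta(n^5\ell^2)$. By Theorem~\ref{Grid}, it suffices to derive a contradiction from an induced minor model of the $(K\times K)$-grid in $G[U]$.

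Split the rows of this grid into $N$ strips of $L$ consecutive rows, and do the same for the columns. This divides the grid into \emph{cells} indexed by $[N]^2$. For $j\in[m]$, let $B_j$ be the union of the branch sets in the cell $z_j$. Let $P_j$ be a shortest path from a vertex of $B_j$ to the root. Only the first $\ell+1$ vertices of $P_j$ can touch $U$, so $P_j$ touches at most $\lambda$ branch sets.

Consider the digraph on $[m]$ with an arc $ij$ whenever $i\neq j$ and $P_i$ touches $B_j$. Its out-degrees are at most $\lambda$, so its underlying graph is $(2\lambda+1)$-colourable. It therefore has an independent set $I$ of size $a\geq2$. The root lies on every $P_i$, so it touches no $B_j$ with $j\in I$.

For $j\in I$, let $x_j$ be the vertex of $P_j$ nearest to the root that touches $B_j$. Then $x_j$ is not the root. Also $x_j\notin B_j$, since otherwise the next vertex of $P_j$ would touch $B_j$. Let $S$ be the union, over $j\in I$, of the subpaths of $P_j$ from $x_j$ to the root. Then $G[S]$ is connected, and
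\begin{equation}\label{OnlyTouch}
x_j\text{ is the only vertex of }S\text{ that touches }B_j,\quad\text{for each }j\in I.
\end{equation}
The vertices $x_j$ are distinct, since $I$ is independent.

Apply Lemma~\ref{APaths} to $G[S]$ with $A:=\{x_j:j\in I\}$. We obtain pairwise anti-complete $A$-paths $(J_e:e\in E(H))$ with no internal vertex in $A$. Let $I'\subseteq I$ index their ends. Choose $\chi\colon[m]\to[n]$ so that, whenever $J_e$ has ends $x_i$ and $x_j$, the ends of $e$ are $\chi(i)$ and $\chi(j)$.

The set $S$ touches at most $a\lambda<L$ branch sets. So in each strip we can choose a row or column none of whose branch sets is touched by $S$. For $z\in[N]^2$, define $W_z:=B_j$ if $z=z_j$ with $j\in I'$. Otherwise let $W_z$ be the union of the branch sets of the cell $z$ that lie in its chosen row or its chosen column.

Each $W_z$ is connected. The chosen rows and columns join the sets of neighbouring cells, and the sets of other pairs of cells are anti-complete. Thus $(W_z:z\in[N]^2)$ is an induced minor model of the $(N\times N)$-grid. By \eqref{OnlyTouch}, a path $J_e$ with ends $x_i,x_j$ is disjoint from this model and touches exactly two of its branch sets, namely $W_{z_i}$ and $W_{z_j}$.

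Take $Q_1,\dots,Q_n$ from Lemma~\ref{Wires}. For $u\in[n]$, let $V_u$ be the union of the sets $W_z$ with $z\in Q_u$ and the paths $J_{uv}$ with $uv\in E(H)$ and $u<v$. These sets are disjoint and connected, and $V_u$ touches $V_v$ exactly when $uv\in E(H)$. So $H$ is an induced minor of $G$, a contradiction. \qed

\section{Treewidth and Control Functions}

We now turn treewidth bounds into covers with polynomial loss. The idea is to run a breadth-first search down a tree-decomposition, discarding blocks of layers that the current bag does not use. This keeps the current bag within few layers, which limits how far any one layer can spread. The layer of a vertex remains well defined modulo a fixed period.

\subsection{A Cyclic Layering}

\begin{lem}\label{Cyclic}
Let $G$ be a finite graph with treewidth less than $k$, and let $p\geq2$ be an integer. There is a map $\phi\colon V(G)\to\ZZ/p\ZZ$ such that $\phi(u)-\phi(v)\in\{-1,0,1\}$ for each edge $uv$, and for each residue $c$, every component of $G-\phi^{-1}(c)$ has weak diameter at most $7k^2p$ in $G$.
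\end{lem}

\begin{proof}
We may assume that $G$ is connected. Take a rooted tree-decomposition $(B_y:y\in V(T))$ with bags of size at most $k$, in the following standard form. The root bag is a single vertex. Every other bag is $B_y=A_y\cup\{v_y\}$, where $A_y$ is contained in the parent bag and $v_y$ is not. Each $A_y$ is non-empty, as $G$ is connected.

To \emph{compress} an integer-valued function on a bag, repeat the following for as long as possible: if two successive values $a<b$ of the function satisfy $b-a\geq2p$, subtract $p$ from every value that is at least $b$. Compression has three properties.
\begin{itemize}
\item[(C1)] Each value changes by a multiple of $p$.
\item[(C2)] The difference between the values of two vertices is unchanged if its absolute value is less than $p$. Otherwise it keeps its sign, and its absolute value does not increase and stays at least $p$.
\item[(C3)] Afterwards, any two values differ by less than $2kp$.
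\end{itemize}

We define maps $\psi_y\colon B_y\to\ZZ$ that are $1$-Lipschitz with respect to $\dist_G$. At the root, take the value $0$. If $y$ has parent $y^-$, let $\psi'_y$ agree with $\psi_{y^-}$ on $A_y$, and put
\[
\psi'_y(v_y):=\min\{\psi_{y^-}(u)+\dist_G(u,v_y):u\in A_y\}.
\]
Then $\psi'_y$ is $1$-Lipschitz by the triangle inequality. Let $\psi_y$ be its compression, which is $1$-Lipschitz by (C2).

By (C1), the residue $\phi(v):=\psi_y(v)\bmod p$ does not depend on the bag $B_y$ containing $v$. The ends of an edge share a bag, so $\phi$ has the first required property.

Fix a residue $c$ and a component $Q$ of $G-\phi^{-1}(c)$. A \emph{band} is a maximal interval of integers containing none congruent to $c$. The nodes whose bags meet $Q$ form a subtree $T_Q$.

\medskip\noindent\textbf{Claim 1.} \emph{For each node $y$ of $T_Q$, the set $\psi_y(Q\cap B_y)$ lies in a single band.}

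Let $F$ be the graph whose vertices are the pairs $(y,I)$ such that the band $I$ meets $\psi_y(Q\cap B_y)$. Join $(y,I)$ to $(y',I')$ if $yy'\in E(T)$ and some $u\in Q\cap B_y\cap B_{y'}$ has $\psi_y(u)\in I$ and $\psi_{y'}(u)\in I'$.

The pairs arising from one vertex of $Q$ are connected in $F$. Adjacent vertices of $Q$ give the same pair at any bag containing both. So $F$ is connected.

By (C1) and (C2), two vertices of $Q\cap B_y\cap B_{y'}$ share a band at $y$ if and only if they share one at $y'$. So $(y,I)$ has at most one neighbour with any given first coordinate. A path in $F$ therefore projects to a non-backtracking walk in the tree $T$, and such a walk cannot return to its starting node. This proves Claim 1.

\medskip
Let $m_y$ be the largest integer in the band given by Claim 1. Let $x$ be the node of $T_Q$ nearest to the root, and put $R:=3kp$.

\medskip\noindent\textbf{Claim 2.} \emph{If $y\in V(T_Q)$, $u\in B_y$ and $\psi_y(u)\leq m_y$, then}
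\begin{equation}\label{Budget}
\dist_G(u,B_x)+m_y-\psi_y(u)\leq R.
\end{equation}

For $y=x$ this follows from (C3). Let $y\neq x$, and assume the claim for its parent $y^-$.

First, the claim holds on $B_y$ with $\psi'_y$ and $m_{y^-}$ in place of $\psi_y$ and $m_y$. Only $v_y$ needs checking. We have $\psi'_y(v_y)=\psi_{y^-}(u)+\dist_G(u,v_y)$ for some $u\in A_y$. If this is at most $m_{y^-}$, then \eqref{Budget} holds for $u$ at $y^-$. The triangle inequality then gives the required bound for $v_y$.

Now consider the compression. Since $Q$ is connected and meets both $B_y$ and $B_{y^-}$, it has a vertex $w\in A_y$. By (C1),
\[
m_y-\psi_y(w)=m_{y^-}-\psi'_y(w).
\]
If $\psi_y(u)\leq m_y$, then $\psi_y(u)-\psi_y(w)<p$. So (C2) gives $\psi'_y(u)-\psi'_y(w)\leq\psi_y(u)-\psi_y(w)$. Hence
\[
0\leq m_y-\psi_y(u)\leq m_{y^-}-\psi'_y(u),
\]
and \eqref{Budget} follows from the previous paragraph. This proves Claim 2.

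\medskip
By Claim 2, every vertex of $Q$ is within distance $R$ of $B_x$. So the connected set $Q$ is covered by at most $k$ balls of radius $R$. Its weak diameter is therefore at most $k(2R+1)\leq7k^2p$.
\end{proof}

\begin{lem}\label{ThreeCuts}
Let $G$ be a finite graph with treewidth less than $k$, and let $s\in\NN$. Then $V(G)$ has a partition $Z_0,Z_1,Z_2$ such that each $V(G)\setminus Z_i$ is $(s,63k^2s)$-small. In particular, $G$ has an $(s,63k^2s)$-cover by two sets.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Cyclic} with $p:=3(2s+1)\leq9s$. Let $Z_i$ be the set of vertices whose $\phi$-value is within cyclic distance $s$ of $c_i:=i(2s+1)$. A path of length at most $s$ that starts outside $Z_i$ avoids $\phi^{-1}(c_i)$. So each $s$-component of $V(G)\setminus Z_i$ lies in one component of $G-\phi^{-1}(c_i)$.
\end{proof}

\subsection{Adding a Layering}

The next lemma is a quantitative case of the Hurewicz-type theorem of Brodskiy, Dydak, Levin and Mitra~\cite{BDLM}, which is also used in \cite{BBEGLPS,Hick}. We follow their method.

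\begin{lem}\label{Hurewicz}
Let $G$ be a finite graph with a layering in which any $15s$ consecutive layers induce a graph of treewidth less than $k$. Then $G$ has an $(s,5000k^4s)$-cover by three sets.
\end{lem}

\begin{proof}
For $j\in\ZZ$, let $U_j$ be the union of the layers $L_h$ with $\lfloor h/(3s)\rfloor=j$. For $i\in\{0,1,2\}$, let $Y_i$ be the union of the layers $L_h$ with $\lfloor h/s\rfloor\equiv i\pmod 3$. Put $D_1:=63k^2s$ and $D_2:=63k^2(D_1+2s)$.

For odd $j$, apply Lemma~\ref{ThreeCuts} at scale $s$ to $G_j:=G[U_{j-1}\cup U_j\cup U_{j+1}]$. For even $j$, apply it at scale $D_1+2s$ to $G_j:=G[U_{j-2}\cup\dots\cup U_{j+2}]$. Call the resulting partitions $Z^j_0,Z^j_1,Z^j_2$, and let
\[
X_i:=\bigcup_j U_j\setminus(Y_i\cup Z^j_i).
\]
A vertex of $U_j$ lies in one $Y_i$ and one $Z^j_i$, so $X_0,X_1,X_2$ cover $V(G)$.

Let $Q$ be an $s$-component of $X_i$. A step of length at most $s$ cannot cross $s$ consecutive layers of $Y_i$. So $Q\subseteq U_j\cup U_{j'}$ for some even $j$ and some $j'=j\pm1$.

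Paths of length at most $s$ between vertices of $Q$ stay in $G_j$. Those between vertices of $U_{j'}$ stay in $G_{j'}$, which is a subgraph of $G_j$. Thus, in the graph $G_j$, the set $Q\cap U_{j'}$ is $(s,D_1)$-small, the set $Q\cap U_j$ is $(D_1+2s,D_2)$-small, and $Q$ is a single $s$-component. By Lemma~\ref{Union}, $Q$ has weak diameter at most $D_2+2D_1+2s\leq5000k^4s$.
\end{proof}

\section{From Balls to Asymptotic Dimension}

The covers obtained so far deteriorate as the radius of the ball grows. We remove this dependence by induction from large scales to small ones. A cover at a large scale breaks the graph into pieces that fit in balls. Covering these balls and merging the results gives a cover at a smaller scale, with the same number of sets.

\subsection{Descending Through the Scales}

\begin{lem}\label{Descent}
Let $n,\beta\in\NN$ and $A\geq1$. Put
\[
b:=1+\beta+\dots+\beta^{n+1},\qquad \alpha:=\frac1{2b^2},\qquad s_0:=4(3^\beta A+4)^2.
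\]
Let $G$ be a finite connected graph. Suppose that, for all $r,t\in\NN$, every $r$-ball of $G$ has a $(t,Ar^\alpha t^\beta)$-cover by $n+1$ sets, in its own metric. Then $G$ has an $(s,s^b)$-cover by $n+1$ sets for every integer $s\geq s_0$.
\end{lem}

\begin{proof}
The claim is trivial when $s$ is at least the diameter of $G$. We use downward induction on $s$. Let $S:=s^b>s$, and take an $(S,S^b)$-cover $X_0,\dots,X_n$ of $G$. Put $r:=S^b+S\leq2s^{b^2}$. Then $r^\alpha\leq2\sqrt s$, so $s\geq s_0$ gives
\begin{equation}\label{Loss}
3^\beta Ar^\alpha+4\leq s.
\end{equation}

We first note the following.
\begin{itemize}
\item[($*$)] For every integer $t\in[S]$, each $X_i$ is a union of $n+1$ sets that are $(t,Ar^\alpha t^\beta)$-small in $G$.
\end{itemize}
Indeed, let $Q$ be an $S$-component of $X_i$, and take the $r$-ball centred at a vertex of $Q$. It contains every path of length at most $t$ that starts in $Q$. So its cover at scale $t$ restricts to sets that are $(t,Ar^\alpha t^\beta)$-small in $G$. Different $S$-components are at distance more than $t$, so their covers can be combined. This proves ($*$).

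Define $E_{-1}:=s$ and $E_i:=sE_{i-1}^\beta$, so that $E_n=s^b=S$. We show by induction on $i$ that $X_0\cup\dots\cup X_i$ is a union of $n+1$ sets that are $(s,E_i)$-small. For $i=0$, use ($*$) with $t=s$, together with \eqref{Loss}.

For $i\geq1$, apply ($*$) to $X_i$ with
\[
t:=E_{i-1}+2s\leq3E_{i-1}\leq E_i\leq S.
\]
Pair the resulting $n+1$ sets with those covering $X_0\cup\dots\cup X_{i-1}$. By Lemma~\ref{Union}, the union of each pair is $(s,D)$-small, where
\[
D=Ar^\alpha t^\beta+2E_{i-1}+2s\leq(3^\beta Ar^\alpha+4)E_{i-1}^\beta\leq E_i
\]
by \eqref{Loss}. The case $i=n$ gives the required cover.
\end{proof}

A set that is small at one scale is small at every lower scale. So Lemma~\ref{Descent} provides the control function $s\mapsto\max\{s,\lceil s_0\rceil\}^b$.

\subsection{Proofs of the Main Results}

The hypotheses of Theorems~\ref{Main} and~\ref{LocalTW} pass to induced subgraphs. This is because an $r$-ball of an induced subgraph of $G$ is an induced subgraph of an $r$-ball of $G$. By Lemma~\ref{Compact}, it is enough to consider finite connected graphs.

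\begin{proof}[Proof of Theorem~\ref{LocalTW}]
By Lemma~\ref{ThreeCuts}, every $r$-ball has a $(t,Ar^{1/18}t)$-cover by two sets, for a constant $A$ depending only on the class. Apply Lemma~\ref{Descent} with $n=\beta=1$, so that $b=3$ and $\alpha=1/18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
All implied constants depend only on $C$ and $\Delta$.

For part 1, apply Theorem~\ref{Baker} to an $r$-ball. It has a layering in which any $15t$ consecutive layers induce a graph of treewidth $O(r^{50\epsilon}t^{20})$. By Lemma~\ref{Hurewicz}, the ball has a $(t,O(r^{200\epsilon}t^{81}))$-cover by three sets. Apply Lemma~\ref{Descent} with $n=2$ and $\beta=81$. Here $b=538084$, so $\alpha>10^{-12}>200\epsilon$, as required.

For part 2, recall that every planar graph on $h$ vertices is a minor of the $(14h\times14h)$-grid~\cite{RST}. It is therefore an induced minor of the $1$-subdivision of this grid, which is an induced subgraph of the $(28h\times28h)$-grid. By Theorem~\ref{Grid}, the $r$-balls have treewidth $O(r^{10\epsilon})$. Now apply Theorem~\ref{LocalTW}.
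\end{proof}

The same proof shows that part 2 holds with $\epsilon=1/360$.

\begin{proof}[Proof of Corollary~\ref{Fat}]
Apply Lemma~\ref{FatInduced} to the class of induced subgraphs of $r$-balls of graphs in $\GG$. Every $r$-ball then excludes $H_r^{(3d_r)}$ as an induced minor. This graph has $O(d_r|V(H_r)|^2)=O(r^\epsilon)$ vertices, and it is planar if $H_r$ is. So Theorem~\ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Gap}]
The hypothesis of Theorem~\ref{Main} fails for every integer $C\geq2$. So for some $r$, some $r$-ball contains every graph on $n:=\lfloor Cr^\epsilon\rfloor$ vertices as an induced minor. This ball belongs to $\GG$, and we have $n\geq C$ and $r\leq n^{1/\epsilon}$.
\end{proof}

\section{Conclusion and Open Problems}

Theorem~\ref{Main} shows that the threshold for asymptotic dimension $2$ is polynomial, but it does not determine the exponent. Our lower bound is tiny, and the best upper bound we know comes from $\ZZ^3$.

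\begin{ques}
Does part 1 of Theorem~\ref{Main} hold for every $\epsilon<3/2$? Does Theorem~\ref{LocalTW} hold whenever the $r$-balls have treewidth $o(r)$?
\end{ques}

We have also not removed the degree bound from Theorem~\ref{Main}, or the passage to induced subgraphs from Corollary~\ref{Fat}. For a fixed excluded graph, the results in \cite{Walczak} need neither.

\begin{ques}
Is there $\epsilon>0$ such that, for every $d$, a class has asymptotic dimension at most $2$ whenever its $r$-balls exclude a complete graph on $O(r^\epsilon)$ vertices as a $d$-fat minor?
\end{ques}

Lemma~\ref{Descent} makes no assumption on degrees. For finite graphs, a positive answer would therefore follow from a $2$-dimensional control function for graphs with no $d$-fat $K_n$-minor that is polynomial in both $n$ and the scale. Our route to such a function uses Theorem~\ref{Menger}, whose analogue for paths that are further apart fails even for bounded degree~\cite{WeakMenger}.

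\begin{thebibliography}{99}
\small

\bibitem{BBEGLPS} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. \emph{J. Eur. Math. Soc.} 26:3739--3791, 2024.

\bibitem{WeakMenger} \emph{A bounded degree counterexample to the Weak Coarse Menger Conjecture}. arXiv:2612.19404.

\bibitem{BDLM} N.~Brodskiy, J.~Dydak, M.~Levin and A.~Mitra. A Hurewicz theorem for the Assouad--Nagata dimension. \emph{J. Lond. Math. Soc.} 77:741--756, 2008.

\bibitem{DGK} A.~Dawar, M.~Grohe and S.~Kreutzer. Locally excluding a minor. In \emph{Proc. LICS 2007}, pp.~270--279.

\bibitem{Distel} M.~Distel. Proper minor-closed classes of graphs have Assouad--Nagata dimension 2. Preprint, 2023.

\bibitem{GKL} P.~Gartland, T.~Korhonen and D.~Lokshtanov. On induced versions of Menger's theorem on sparse graphs. Preprint, 2023.

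\bibitem{Gromov} M.~Gromov. Asymptotic invariants of infinite groups. In \emph{Geometric Group Theory}, vol.~2. Cambridge University Press, 1993.

\bibitem{HNST} K.~Hendrey, S.~Norin, R.~Steiner and J.~Turcotte. On an induced version of Menger's theorem. \emph{Electron. J. Combin.} 31, 2024.

\bibitem{Hick} R.~Hickingbotham. Induced minors, asymptotic dimension, and Baker's technique. arXiv:2508.06190.

\bibitem{HIMW} R.~Hickingbotham, F.~Illingworth, P.~Micek and B.~Walczak. Asymptotic dimension of graphs excluding an induced or fat minor. arXiv:2610.22495.

\bibitem{Korhonen} T.~Korhonen. Grid induced minor theorem in graphs of small degree. \emph{J. Combin. Theory Ser. B} 160:206--214, 2023.

\bibitem{Liu} C.-H.~Liu. Assouad--Nagata dimension of minor-closed metrics. \emph{Proc. Lond. Math. Soc.}, 2025.

\bibitem{Papasoglu} P.~Papasoglu. Polynomial growth and asymptotic dimension. \emph{Israel J. Math.} 255:985--1000, 2023.

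\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62:323--348, 1994.

\bibitem{Walczak} B.~Walczak. On the coarse Hadwiger conjecture and Scott's conjecture. arXiv:2612.40211.

\end{thebibliography}
\end{document}
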